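\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rann}{\operatorname{r\text{-}ann}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Goldie's Theorem for Rings Graded by Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldie's Theorem is proved for gr-semiprime rings graded by an arbitrary group, without further hypotheses, by allowing denominators with more than one homogeneous component. The number of components required is characterized for each ring, and the best bound on this number is found for each group.
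\end{abstract}

\maketitle

\section*{Introduction}

A graded form of Goldie's Theorem should provide a gr-semiprime Goldie ring, graded by a group $G$, with a gr-semisimple ring of fractions. It is customary to seek this ring by inverting homogeneous regular elements, and there may be too few of them. For instance, if $F$ is a field and $F[x,y]/(xy)$ is $\ZZ$-graded with $\deg x=1$ and $\deg y=-1$, then the only homogeneous regular elements are scalars \cite[Example~C.I.1.1]{NV}. Early versions of the theorem therefore carried extra assumptions \cite{NV,NNV}. Goodearl and Stafford \cite{GS} removed these for gr-prime rings when $G$ is abelian. Bazhenov \cite{B} extended their result to groups with finite commutator subgroup, and found a gr-prime counterexample over the infinite dihedral group. Kanunnikov \cite{K1,K3} then determined exactly how far such results go. Homogeneous denominators suffice for all gr-semiprime right Goldie rings if and only if $G$ is periodic. They suffice for all gr-prime ones if and only if, for any $g,h\in G$, there are $a,b\geq1$ with $gh^a=h^bg$. Criteria for an individual ring appear in \cite{BK}.\footnote{We know \cite{BK} only through its abstract, and claim no priority over it for criteria concerning homogeneous denominators alone.}

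However, a ring of fractions can be graded although its denominators are not homogeneous. Inverting $x+y$ in the example above gives $F[x^{\pm1}]\times F[y^{\pm1}]$, which is gr-semisimple. We show that this always happens, so that Goldie's Theorem and its converse hold for every group and every gr-semiprime ring. We also find the best possible bound, for each group, on the number of homogeneous components in a denominator. The theorems of Goodearl--Stafford and Kanunnikov describe the cases in which this bound is $1$. Finally, we characterize the number of components needed by a given ring, and extend the description of prime spectra in \cite{GS} to all groups.

\section*{A Graded Goldie Theorem for All Groups}

Let $G$ be any group, written multiplicatively. Rings have an identity $1\neq0$, all gradings are by $G$, and the prefix ``gr-'' has its usual meaning \cite{NV}. In particular, a ring is \emph{right gr-Goldie} if it has finite right gr-uniform dimension and the ascending chain condition on graded right annihilators. It is \emph{gr-semisimple} if it is a direct sum of minimal graded right ideals or, equivalently, a finite product of gr-simple, gr-artinian rings.

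By a \emph{gr-semisimple right ring of fractions} of a graded ring $R$ we mean a ring $RS^{-1}$, where $S$ is a right Ore set of regular elements, with a gr-semisimple grading for which $R$ is a graded subring. The elements of $S$ need not be homogeneous. The \emph{width} of an element is the number of its nonzero homogeneous components. Write $w(R)$ for the least $m$ such that $R$ has a gr-semisimple right ring of fractions $RS^{-1}$ in which every element of $S$ has width at most $m$. Thus $w(R)=1$ is the traditional conclusion of the graded Goldie theorem.

Call $g,h\in G$ \emph{commensurable} if $g^a=h^b$ for some \emph{positive} integers $a,b$. This is an equivalence relation, and finitely many elements of one class have a positive power in common. Let $\lambda(G)$ be the number of commensurability classes in $G$. Let $\kappa(G)$ be the supremum, over all conjugacy classes $C$ of $G$, of the number of commensurability classes that meet $C$. Either number may be infinite. Our main result is the following.

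\begin{theorem}\label{main}
Let $G$ be any group and $R$ a $G$-graded ring.
\begin{enumerate}
\item[(a)] $R$ has a gr-semisimple right ring of fractions if and only if $R$ is gr-semiprime and right gr-Goldie. The ring of fractions is gr-simple if and only if $R$ is gr-prime.
\item[(b)] Let $R$ be gr-semiprime and right gr-Goldie, of right gr-uniform dimension $n$. Then
\[
w(R)\leq\min\{n,\lambda(G)\}.
\]
If $R$ is gr-prime, then
\[
w(R)\leq\min\{n,\kappa(G)\}.
\]
\item[(c)] For every group $G$ and every $n\geq1$, each bound in {\rm(b)} is attained by a noetherian ring.
\end{enumerate}
\end{theorem}

Note that $\lambda(G)=1$ exactly when $G$ is periodic, while $\kappa(G)=1$ is the other condition of Kanunnikov quoted above. For some other values, $\lambda(\ZZ)=3$, the infinite dihedral group has $\kappa=2$, and the integral Heisenberg group has $\kappa=\infty$. If $G$ has an abelian subgroup of index $d$, then $\kappa(G)\leq d$, because each element has a positive power with at most $d$ conjugates.

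The main step is Theorem~\ref{criterion}, which computes $w(R)$ from annihilators. We begin with the easy half of Theorem~\ref{main}(a), for which the ungraded argument needs little change.

\begin{lemma}\label{converse}
Suppose that $R$ has a gr-semisimple right ring of fractions $Q'=RS^{-1}$. Then every gr-essential right ideal of $R$ meets $S$, and $R$ is gr-semiprime and right gr-Goldie. Moreover, $R$ is gr-prime if and only if $Q'$ is gr-simple.
\end{lemma}

\begin{proof}
Let $0\neq q\in Q'$ be homogeneous, and choose $s\in S$ with $qs\in R$. The components $qs_g$ of $qs$ lie in $R$ and are not all zero. Thus $R$ is gr-essential in $Q'_R$. If $I$ is a gr-essential right ideal of $R$, then $IQ'$ is gr-essential in $Q'$, and so $IQ'=Q'$. Clearing denominators in an expression for $1$ gives $I\cap S\neq\emptyset$.

The chain condition on graded right annihilators passes from $Q'$ to $R$. By common denominators, independent graded right ideals of $R$ generate independent graded right ideals of $Q'$. Hence $R$ is right gr-Goldie. If $N$ is a graded ideal with $N^2=0$, then the left annihilator of $N$ is a gr-essential right ideal. It therefore meets $S$, and $N=0$.

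If $R$ is gr-prime, then so is $Q'$, as its nonzero graded ideals meet $R$ nontrivially; hence $Q'$ is gr-simple. Conversely, let $Q'$ be gr-simple, and let $A,B$ be graded ideals of $R$ with $AB=0$ and $A\neq0$. Since $1\in Q'AQ'$, some $s\in S$ lies in $Q'A$. Then $sB=0$, so $B=0$.
\end{proof}

From here until the proof of Theorem~\ref{main}, let $R$ be gr-semiprime and right gr-Goldie, of right gr-uniform dimension $n$. We use the following theorem of Kanunnikov, valid for all $G$ (see \cite{K1,K2} and the introduction to \cite{K3}).

\begin{quote}
\emph{The maximal graded right quotient ring $Q$ of $R$ is gr-semisimple.}
\end{quote}

\noindent By construction, $R$ is a graded subring of $Q$ and is gr-essential in $Q_R$. Nothing else about $Q$ will be needed.

Every graded one-sided ideal of $Q$ is generated by an idempotent of degree $1$. A \emph{frame} is a family of orthogonal idempotents $e_i\in Q_1$, with sum $1$, such that the graded right ideals $e_iQ$ are minimal. Equivalently, the graded left ideals $Qe_i$ are minimal. Every decomposition of $Q$ as a direct sum of minimal graded left ideals comes from a frame. If $e$ and $f$ belong to frames, not necessarily the same one, then Schur's Lemma says:
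\begin{equation}\label{schur}
\text{if } 0\neq x\in eQ_gf, \text{ there is } x^*\in fQ_{g^{-1}}e \text{ with } xx^*=e \text{ and } x^*x=f.
\end{equation}
Consequently, if $e^{(0)},\dots,e^{(r)}$ belong to frames, a product $x_1\cdots x_r$ of nonzero homogeneous elements $x_l\in e^{(l-1)}Qe^{(l)}$ is nonzero. In particular, nonzero homogeneous elements of $eQe$ are not nilpotent.

Let $\E$ be the set of gr-essential graded right ideals of $R$; it is closed under finite intersections. Call a subset of $\E$ \emph{cofinal} if each $I\in\E$ contains one of its members. For $I\in\E$ and $q\in Q$, put $(I:q)=\{r\in R\mid qr\in I\}$. Annihilators are taken in $R$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(i)] If $I\in\E$ and $q\in Q$ is homogeneous, then $(I:q)\in\E$. Also, $IQ=Q$.
\item[(ii)] Every frame has $n$ members.
\item[(iii)] If $X$ is a set of homogeneous elements of $R$ with $\rann(X)=0$, then $QX=Q$. In particular, $QI=Q$ for all $I\in\E$.
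\item[(iv)] If $\E$ is a union of finitely many subsets, then one of them is cofinal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both statements hold because $I$ is gr-essential in $Q_R$.

(ii) It suffices to see that $eQ$ is a gr-uniform $R$-module when $e$ belongs to a frame. Given nonzero homogeneous $a,b\in eQ$, write $b=aq$ with $q$ homogeneous. Then $b(R:q)\subseteq aR\cap bR$, and $b(R:q)\neq0$ by (i).

(iii) Write $QX=Qe$ with $e=e^2\in Q_1$. Then $(1-e)Q\cap R\subseteq\rann(X)=0$, so $e=1$. For $I\in\E$, the graded right ideal $I\cap\rann(I)$ has square zero. It is therefore zero, and so $\rann(I)=0$.

(iv) Otherwise, choose for each subset an element of $\E$ that contains none of its members. The intersection of these elements lies in none of the subsets.
\end{proof}

\begin{theorem}\label{criterion}
For any $m\geq1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $w(R)\leq m$.
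\item[(b)] Each $I\in\E$ contains a regular element of width at most $m$.
\item[(c)] For each $I\in\E$, there are $g_1,\dots,g_m\in G$ with $\rann(I_{g_1}+\dots+I_{g_m})=0$.
\item[(d)] There is a frame $f_1,\dots,f_n$ such that each $I\in\E$ contains nonzero homogeneous elements $a_\nu\in f_\nu Qf_\nu$, for $1\leq\nu\leq n$, whose degrees take at most $m$ values.
\end{enumerate}
When these conditions hold, the ring of fractions in {\rm(a)} may be taken to be $Q$.
\end{theorem}

\begin{proof}
Lemma~\ref{converse} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(d). Fix any frame $e_1,\dots,e_n$. A \emph{cover} will mean a tuple $(J;g_1,\dots,g_m)$ with $J\in\E$ and $\rann(\sum_kJ_{g_k})=0$. Its \emph{pattern} is the set
\[
\{(k,i,j)\mid e_iJ_{g_k}e_j\neq0\}.
\]
There are only finitely many patterns. By (c) and Lemma~\ref{basic}(iv), there is one pattern $P$ such that every $I\in\E$ contains the right ideal $J$ of some cover with pattern $P$. We use three covers with this pattern, each chosen in terms of the one before.

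Let $t_1,\dots,t_m$ be the degrees of a first cover with pattern $P$. For $(k,i,j)\in P$ we have $e_iQ_{t_k}e_j\neq0$, so by \eqref{schur} we may choose
\[
0\neq p_{kij}\in e_jQ_{t_k^{-1}}e_i.
\]

By Lemma~\ref{basic}(i), there is a second cover $(J;g_1,\dots,g_m)$ with pattern $P$ such that $p_{kij}J\subseteq R$ for all $(k,i,j)\in P$. By Lemma~\ref{basic}(iii), $Q$ is the sum of the graded left ideals $Qe_ix$, with $1\leq i\leq n$ and $x\in\bigcup_kJ_{g_k}$. Each of these is zero or minimal. Hence
\[
Q=\bigoplus_{\nu=1}^nQe_{i(\nu)}x_\nu,\qquad x_\nu\in J_{g_{k(\nu)}},\quad e_{i(\nu)}x_\nu\neq0.
\]
Let $f_1,\dots,f_n$ be the frame with $Qf_\nu=Qe_{i(\nu)}x_\nu$. For each $\nu$, choose $j(\nu)$ with $e_{i(\nu)}x_\nu e_{j(\nu)}\neq0$. While $\nu$ is fixed, abbreviate $k(\nu),i(\nu),j(\nu)$ to $k,i,j$. Then $(k,i,j)\in P$ and $0\neq e_ix_\nu\in e_iQ_{g_k}f_\nu$. Set
\[
p_\nu=p_{kij},\qquad q_\nu=(e_ix_\nu)^*\in f_\nu Q_{g_k^{-1}}e_i.
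\]

Now let $I\in\E$ be arbitrary. Take a third cover $(J';g'_1,\dots,g'_m)$ with pattern $P$ such that $q_\nu J'\subseteq I$ for all $\nu$. Since $(k,i,j)\in P$, there is $y_\nu\in J'_{g'_k}$ with $e_iy_\nu e_j\neq0$. Put
\[
a_\nu=(q_\nu y_\nu)(p_\nu x_\nu)=q_\nu\,(e_iy_\nu e_j)\,p_\nu\,(e_ix_\nu).
\]
The first expression shows that $a_\nu\in IR=I$. In the second, the four factors are nonzero homogeneous elements of $f_\nu Qe_i$, $e_iQe_j$, $e_jQe_i$ and $e_iQf_\nu$, respectively. So $a_\nu$ is a nonzero homogeneous element of $f_\nu Qf_\nu$. Its degree is $g_k^{-1}g'_kt_k^{-1}g_k$, which depends only on $k\in\{1,\dots,m\}$.

(d)$\Rightarrow$(a). By Lemma~\ref{basic}(iv), there is a single map $\pi\colon\{1,\dots,n\}\to\{1,\dots,m\}$ such that, for every $I\in\E$, the $a_\nu$ in (d) can be chosen with $\deg a_\nu$ depending only on $\pi(\nu)$. Let $S$ consist of $1$ and all sums
\begin{equation}\label{denominators}
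s=a_1+\dots+a_n,
\end{equation}
where $a_\nu\in R\cap f_\nu Qf_\nu$ is nonzero and homogeneous, and $\deg a_\nu$ depends only on $\pi(\nu)$. These sums have width at most $m$. They multiply term by term, so $S$ is multiplicatively closed. Each is a unit of $Q$, with inverse $\sum_\nu a_\nu^*$.

By the choice of $\pi$, the set $S$ meets every member of $\E$. For $q=\sum_gq_g\in Q$, it thus meets $\bigcap_g(R:q_g)$, and so $qs\in R$ for some $s\in S$. Therefore $S$ is a right Ore set of regular elements and $Q=RS^{-1}$.
\end{proof}

The device in part (ii) below, of equalizing degrees by taking powers, comes from \cite{K3}.

\begin{corollary}\label{frame}
\leavevmode
\begin{enumerate}
\item[(i)] We have $w(R)\leq n$. There is a frame $f_1,\dots,f_n$ such that each $I\in\E$ contains a nonzero homogeneous element $a_\nu\in f_\nu Qf_\nu$ for every $\nu$.
\item[(ii)] If, for each $I\in\E$, these $a_\nu$ can be chosen with their degrees in at most $m$ commensurability classes, then $w(R)\leq m$.
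\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $I\in\E$, then $QI=Q$. As $Q$ has length $n$ as a graded left module, it is generated as a left ideal by $n$ homogeneous elements of $I$. These have zero common right annihilator, so Theorem~\ref{criterion}(c) holds with $m=n$.

(ii) Replace the $a_\nu$ by suitable positive powers, and apply Theorem~\ref{criterion}(d).
\end{proof}

The next result allows us to work with two-sided ideals. Its proof adapts the cyclic rearrangement of a word used in \cite[Theorem~4]{GS}.

\begin{proposition}\label{ideals}
Suppose that, given any nonzero graded ideals $K_1,\dots,K_r$ of $R$, there are non-nilpotent homogeneous elements $c_j\in K_j$ such that all the conjugates of $\deg c_1,\dots,\deg c_r$ together lie in at most $m$ commensurability classes. Then $w(R)\leq m$.
\end{proposition}

\begin{proof}
Let $a\in R$ be homogeneous, and let $c\in Ra^2R$ be non-nilpotent and homogeneous of degree $h$. We claim that $aRa$ contains a nonzero homogeneous element whose degree is conjugate to a positive power of $h$.

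Write $c=\sum_{l=1}^Nu_lv_l$, with $u_l\in Ra$ and $v_l\in aR$ homogeneous and $(\deg u_l)(\deg v_l)=h$. Since $c^{N+1}\neq0$, some product $u_{l_0}v_{l_0}\cdots u_{l_N}v_{l_N}$ is nonzero. Choose $\alpha<\beta$ with $l_\alpha=l_\beta$. The subword
\[
v_{l_\alpha}(u_{l_{\alpha+1}}v_{l_{\alpha+1}})\cdots(u_{l_{\beta-1}}v_{l_{\beta-1}})u_{l_\beta}
\]
is a nonzero element of $aRa$. Its degree is $\gamma^{-1}h^{\beta-\alpha}\gamma$, where $\gamma=\deg u_{l_\alpha}$. This proves the claim.

Given $I\in\E$, take $a_1,\dots,a_n$ as in Corollary~\ref{frame}(i), and apply the hypothesis to the ideals $Ra_\nu^2R$. The claim yields nonzero homogeneous elements of $a_\nu Ra_\nu\subseteq I\cap f_\nu Qf_\nu$ whose degrees lie in at most $m$ commensurability classes. Now use Corollary~\ref{frame}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from Lemma~\ref{converse} and Corollary~\ref{frame}(i).

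(b) Corollary~\ref{frame} gives $w(R)\leq\min\{n,\lambda(G)\}$. If $R$ is gr-prime, then any finite intersection of nonzero graded ideals belongs to $\E$. By Corollary~\ref{frame}(i), it contains a non-nilpotent homogeneous element $c$. Taking every $c_j$ equal to $c$ in Proposition~\ref{ideals} gives $w(R)\leq\kappa(G)$.

(c) Let $F$ be a field. First put $m=\min\{n,\lambda(G)\}$, and choose $h_1,\dots,h_n\in G$ with $h_1,\dots,h_m$ pairwise incommensurable. Grade $R=\prod_{i=1}^nF[t_i]$ by $\deg t_i=h_i$. This ring is semiprime and noetherian, of gr-uniform dimension $n$. A homogeneous element of the gr-essential ideal $I=\prod_it_iF[t_i]$ is nonzero in at most one of the first $m$ coordinates. So every element of $I$ of width less than $m$ is a zero-divisor, and $w(R)\geq m$ by Theorem~\ref{criterion}.

For the prime case we enlarge the $2\times2$ example of \cite{K3}. Put $m=\min\{n,\kappa(G)\}$. Choose $h,g_1,\dots,g_n\in G$ such that the elements $g_ihg_i^{-1}$, for $i\leq m$, are pairwise incommensurable. Grade $R=M_n(F[t])$ by
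\[
\deg(t^ae_{ij})=g_ih^ag_j^{-1},
\]
where the $e_{ij}$ are the matrix units. This ring is prime and noetherian, of gr-uniform dimension $n$, and each $t^NR$ is gr-essential.

We claim that, for some $N$, every homogeneous element of $t^NR$ is nonzero in at most one of the first $m$ rows. If not, there are fixed indices $i,i',j,j'$, with $i\neq i'$ and $i,i'\leq m$, for which
\[
g_ih^ag_j^{-1}=g_{i'}h^{a'}g_{j'}^{-1}
\]
has solutions with $\min\{a,a'\}$ arbitrarily large. Take two solutions $(a,a')$ and $(b,b')$ with $b>a$ and $b'>a'$. Multiplying the second equation on the right by the inverse of the first gives $g_ih^{b-a}g_i^{-1}=g_{i'}h^{b'-a'}g_{i'}^{-1}$, a contradiction.

For this $N$, an element of $t^NR$ of width less than $m$ has a zero row and is not regular. Hence $w(R)\geq m$.
\end{proof}

\section*{Homogeneous Denominators}

With $m=1$, Theorem~\ref{criterion} says that homogeneous denominators suffice precisely when every gr-essential right ideal has a homogeneous component with zero right annihilator. Proposition~\ref{ideals} gives conditions that are easier to check and still place no restriction on $G$.

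\begin{corollary}
Let $R$ be a gr-semiprime, right gr-Goldie ring, graded by any group. Then $w(R)=1$ in each of the following cases.
\begin{enumerate}
\item[(i)] Every nonzero graded ideal contains a non-nilpotent homogeneous element whose degree has finite order. This includes the case where $R$ is gr-simple.
\item[(ii)] $R$ is gr-prime, and every nonzero graded ideal contains a non-nilpotent homogeneous element whose degree is central in $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), the elements of finite order form one commensurability class, closed under conjugation. For (ii), take a single element $c$ of central degree in $K_1\cap\dots\cap K_r$. In both cases Proposition~\ref{ideals} applies with $m=1$.
\end{proof}

For abelian groups, and somewhat more generally, $w(R)$ depends only on the supports of the graded ideals.

\begin{theorem}\label{supports}
Let $R$ be gr-semiprime and right gr-Goldie, and let $m\geq1$. Consider the following conditions.
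\begin{enumerate}
\item[(i)] $w(R)\leq m$.
\item[(ii)] Any finitely many nonzero graded ideals $K_j$ of $R$ contain non-nilpotent homogeneous elements $c_j\in K_j$ whose degrees take at most $m$ values.
\item[(iii)] Any finitely many nonzero graded ideals $K_j$ of $R$ contain nonzero homogeneous elements $c_j\in K_j$ whose degrees take at most $m$ values.
\end{enumerate}
Then {\rm(i)$\Rightarrow$(ii)$\Rightarrow$(iii)}. If $\kappa(G)=1$, then {\rm(i)} and {\rm(ii)} are equivalent. If $G/Z(G)$ is periodic, then all three are equivalent.
\end{theorem}

\begin{proof}
Assume (i), and let $L_j$ be the left annihilator of $K_j$. As $R$ is gr-semiprime, $K_j\cap L_j=0$ and $K_j\oplus L_j\in\E$. Take $a_1,\dots,a_n$ in $\bigcap_j(K_j\oplus L_j)$ as in Theorem~\ref{criterion}(d). Fix $j$, and write $a_\nu=b_\nu+b'_\nu$ with $b_\nu\in K_j$ and $b'_\nu\in L_j$ in the same homogeneous component as $a_\nu$. If every $b_\nu$ were nilpotent, then $L_j$ would contain the unit $\sum_\nu a_\nu^N$ of $Q$ for large $N$, forcing $K_j=0$. So some $b_\nu$ can serve as $c_j$, and (ii) holds.

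Clearly (ii) implies (iii). When $\kappa(G)=1$, Proposition~\ref{ideals} shows that (ii) implies (i).

Now suppose that $G/Z(G)$ is periodic, so that $\kappa(G)=1$, and assume (iii). Use the frame of Corollary~\ref{frame}(i). We first observe that if $f_iRf_j\neq0$, then $R\cap f_jQf_i\neq0$. Indeed, take nonzero homogeneous $z_i\in R\cap f_iQf_i$ and $z_j\in R\cap f_jQf_j$, and a homogeneous $u\in R$ with $f_iuf_j\neq0$. Then $z=z_iuz_j\neq0$, so $zRz\neq0$, and hence $z_jRz_i\neq0$. Let $B$ be a finite set containing one nonzero homogeneous element from each nonzero $R\cap f_jQf_i$.

Let $I\in\E$, and choose nonzero homogeneous $a_\nu\in I\cap f_\nu Qf_\nu$. After passing to powers, we may assume that their degrees are central. Apply (iii) to the ideals $Ra_\nu^2R$. This gives $g_1,\dots,g_m\in G$, indices $k(\nu)$, and homogeneous $u_\nu,v_\nu\in R$ such that $u_\nu a_\nu^2v_\nu$ is nonzero of degree $g_{k(\nu)}$. For each $\nu$, pick $i,j$ with $f_iu_\nu f_\nu\neq0$ and $f_\nu v_\nu f_j\neq0$. By the observation, there are $b_\nu\in B\cap f_\nu Qf_i$ and $b'_\nu\in B\cap f_jQf_\nu$. Then
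\[
y_\nu=a_\nu b_\nu u_\nu a_\nu v_\nu b'_\nu
\]
is a nonzero homogeneous element of $I\cap f_\nu Qf_\nu$. Since $\deg a_\nu$ is central,
\begin{equation}\label{offset}
\deg y_\nu=\beta_\nu\, g_{k(\nu)}\,\beta'_\nu,\qquad\text{where }\beta_\nu=\deg b_\nu,\ \ \beta'_\nu=\deg b'_\nu.
\end{equation}

There are finitely many possibilities for the data $(k(\nu),\beta_\nu,\beta'_\nu)_\nu$. By Lemma~\ref{basic}(iv), we may fix these data so that every $I\in\E$ contains nonzero homogeneous $y_\nu\in f_\nu Qf_\nu$ satisfying \eqref{offset} for some $g_1,\dots,g_m$.

Fix such $y_\nu$ and $g_k$ for $I=R$. Given any $I\in\E$, take such $y'_\nu$ and $g'_k$ for $\bigcap_\nu(I:y_\nu^*)$. Then $y_\nu^*y'_\nu$ is a nonzero homogeneous element of $I\cap f_\nu Qf_\nu$, of degree
\[
(\beta'_\nu)^{-1}\,g_{k(\nu)}^{-1}g'_{k(\nu)}\,\beta'_\nu.
\]
As $\kappa(G)=1$, this degree is commensurable with $g_{k(\nu)}^{-1}g'_{k(\nu)}$. Corollary~\ref{frame}(ii) now gives (i).
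\end{proof}

Thus, for abelian $G$, \emph{homogeneous denominators suffice if and only if any finitely many nonzero graded ideals have a degree in common}. This is the exact condition that can replace gr-primeness in \cite[Theorem~1]{GS}.

Every gr-prime right gr-Goldie ring satisfies (ii) with $m=1$. So, by Theorem~\ref{main}(c), the hypothesis $\kappa(G)=1$ in Theorem~\ref{supports} cannot be weakened. For finitely generated groups it is equivalent to the periodicity of $G/Z(G)$ \cite{K3}. We do not know whether (iii) implies (i) for the remaining groups with $\kappa(G)=1$.

For general $G$, even a common degree for one-sided ideals is not enough, as the next example shows.

\begin{example}
Let $G=\langle t,u\mid ut=tu^2\rangle$, and let $A=FT$ be the algebra of the submonoid $T=\{t^au^b\mid a\geq0,\ b\in\ZZ\}$ over a field $F$. This is a $G$-graded domain whose nonzero graded right ideals are the ideals $t^aA$. Put $g_1=t$ and $g_2=tu$, and grade $R=M_2(A)$ by $\deg(ye_{ij})=g_i^{-1}yg_j$ for $y\in T$. The nonzero graded submodules of $e_{ii}R$ are the $t^ae_{ii}R$. Thus $R$ is prime and right gr-noetherian, of gr-uniform dimension $2$.

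Every $g\in G$ has the form $t^au^bt^{-c}$ with $a,c\geq0$, so $gt^N\in T$ for all large $N$. Let $x\in R_g$ with $xe_{jj}\neq0$. For large $N$, the element $y=g_jg^{-1}t^{N-1}$ lies in $T$, and $x(ye_{j1})$ is nonzero of degree $t^N$. Hence any finitely many nonzero graded right ideals have a degree in common.

On the other hand, let $I=t^2R\in\E$. The support of $Ie_{jj}$ lies in $Tg_j$. The sets $Tg_1=\{t^{a+1}u^{2b}\}$ and $Tg_2=\{t^{a+1}u^{2b+1}\}$ are disjoint. So each homogeneous component of $I$ is annihilated on the right by $e_{11}$ or by $e_{22}$, and $w(R)=2$.
\end{example}

\section*{An Application}

One use of the graded Goldie theorem is to describe the pieces into which a grading divides the prime spectrum. For an ideal $P$ of a graded ring $R$, write $(P:\gr)$ for the sum of the graded ideals inside $P$. As $J$ ranges over the gr-prime ideals, the sets
\[
\spec_JR=\{P\in\spec R\mid(P:\gr)=J\}
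\]
partition $\spec R$. When $G$ is abelian and $R$ is right noetherian, \cite[Theorem~5]{GS} identifies each $\spec_JR$ with the spectrum of a gr-simple localization. Homogeneous denominators cannot provide such a localization for general $G$, but those of Theorem~\ref{criterion} do.

\begin{theorem}
Let $G$ be any group, $R$ a right noetherian $G$-graded ring, and $J$ a gr-prime ideal of $R$. Let $n$ be the right gr-uniform dimension of $R/J$.
\begin{enumerate}
\item[(a)] There is a right Ore set $S_J$ of regular elements of $R/J$, all of width at most $\min\{n,\kappa(G)\}$, such that $R_J=(R/J)S_J^{-1}$ is gr-simple and gr-artinian.
\item[(b)] Extension and contraction are mutually inverse Zariski-homeomorphisms between $\spec_JR$ and $\spec R_J$.
\item[(c)] There is a crossed product $D$ of a division ring by a subgroup of $G$ such that $R_J\cong M_n(D)$ as rings. In particular, $\spec_JR$ is homeomorphic to $\spec D$.
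\end{enumerate}
\end{theorem}

\begin{proof}
We may pass to $R/J$ and assume that $J=0$. For (a), use Theorem~\ref{main}, taking for $S_J$ the set $S$ built in the proof of Theorem~\ref{criterion}. Then $R_J=Q$.

Let $P$ be a prime ideal of $R$. If $(P:\gr)\neq0$, then $(P:\gr)\in\E$, and so $P$ meets $S$. Conversely, if $P$ contains an element $s$ of the form \eqref{denominators}, then it contains the nonzero homogeneous element $a_1s=a_1^2$, and so $(P:\gr)\neq0$. Thus $\spec_0R$ is the set of primes disjoint from $S$.

Since $R$ is right noetherian, extension and contraction are inverse bijections between these primes and the primes of $RS^{-1}$. Moreover, ideals of $R$ extend to ideals of $RS^{-1}$, and every ideal of $RS^{-1}$ is extended \cite[Proposition~2.1.16]{MR}. The bijections therefore respect closed sets, which proves (b).

Finally, as $Q$ is gr-simple, the modules $f_\nu Q$ are all isomorphic once gradings are ignored. Hence $Q\cong M_n(D)$ with $D=f_1Qf_1$. By \eqref{schur}, every nonzero homogeneous element of $D$ is invertible in $D$. So $D$ is a crossed product of the division ring $D_1$ by the subgroup $\{g\in G\mid D_g\neq0\}$, and (c) follows.
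\end{proof}

\begin{thebibliography}{9}

\bibitem{B} D. S. Bazhenov, \emph{Graded prime Goldie rings}, Moscow Univ. Math. Bull. \textbf{72} (2017), no.~2, 70--72.

\bibitem{BK} D. S. Bazhenov and A. L. Kanunnikov, \emph{Graded rings with finiteness conditions}, J. Math. Sci. \textbf{269} (2023), no.~3, 282--289.

\bibitem{GS} K. R. Goodearl and J. T. Stafford, \emph{The graded version of Goldie's Theorem}, Contemp. Math. \textbf{259} (2000), 237--240; arXiv:math/9905098.

\bibitem{K1} A. L. Kanunnikov, \emph{Graded versions of Goldie's theorem}, Vestnik Moskov. Univ. Ser.~1 Mat. Mekh. (2011), no.~3, 46--50.

\bibitem{K2} A. L. Kanunnikov, \emph{Graded versions of Goldie's theorem. II}, Moscow Univ. Math. Bull. \textbf{68} (2013), no.~3, 162--165.

\bibitem{K3} A. L. Kanunnikov, \emph{Criteria for the validity of Goldie's theorems for graded rings}, Algebra i Logika \textbf{57} (2018), no.~5, 547--555; preprint version, arXiv:1606.07031.

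\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Wiley, Chichester, 1987.

\bibitem{NNV} C. N\u{a}st\u{a}sescu, E. Nauwelaerts and F. Van Oystaeyen, \emph{Arithmetically graded rings revisited}, Comm. Algebra \textbf{14} (1986), 1991--2017.

\bibitem{NV} C. N\u{a}st\u{a}sescu and F. Van Oystaeyen, \emph{Graded Ring Theory}, North-Holland, Amsterdam, 1982.

\end{thebibliography}

\end{document}
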